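\documentclass[10pt,a4paper,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\NN}{\mathcal N}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Skies and the Hausdorff property]{Skies and the Hausdorff property of the space of null geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Hedicke and Suhr that a causally simple spacetime with an open conformal embedding into a globally hyperbolic one has a Hausdorff space of null geodesics. In dimension at least three the theorem is deduced from the non-integrability of the contact structure. Surfaces are treated by an elementary argument on the flat cylinder.
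\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a spacetime and $\NN_g$ the space of its inextensible null geodesics. By the work of Low \cite{Low89,Low06}, strong causality provides $\NN_g$ with a smooth atlas and a contact structure. The Hausdorff axiom may fail, because a sequence of null geodesics can break into several pieces in the limit. Causal simplicity rules this out for maximizing geodesics, see \cite{BK,HMSSS}, but not for arbitrary ones \cite[Theorem 2.7]{HS}.

In response to conjectures of Chernov \cite{Chernov}, Hedicke and Suhr \cite{HS} proved that $\NN_g$ is Hausdorff if $(M,g)$ is causally simple and conformal to an open subset of a globally hyperbolic spacetime $(N,h)$. Their proof studies the first point at which a limit geodesic leaves $M$. It distinguishes two ways in which the approximating geodesics can pass the light cone of that point. It then constructs an auxiliary sequence of maximizing geodesics, which is controlled through limit curves and the index form.

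More is known if the boundary is regular. Hedicke \cite{Hedicke} described the position of $\partial\NN_g\subset\NN_h$ relative to the contact planes for strongly null convex domains. Herrera and S\'anchez \cite{HeSa} showed that for the interior of a globally hyperbolic spacetime with timelike boundary, causal simplicity and the Hausdorff property are both equivalent to lightconvexity of the boundary.

The purpose of this note is to give a short proof of the theorem of Hedicke and Suhr in its full generality (Theorem \ref{main}). The idea is to choose a convenient limit geodesic instead of analysing a given one. Consider the null segments with endpoints in $M$, and among them the closed set $K$ of those which leave $M$. Causal simplicity implies that a segment in $\partial K$ has two nearby points outside $M$. The skies of these two points lie locally in $K$, and their tangent spaces span the contact hyperplane. Every hypersurface touching $K$ from outside is therefore tangent to the contact structure. In dimension at least three this forces $\partial K=\emptyset$.

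The last step is a case of Bony's propagation principle \cite[\S 2]{Bony}, and it is derived below from Chow's theorem. The reduction to segments with endpoints in $M$ goes back to \cite{HS}, as does the open-and-closed argument for short segments that is used for surfaces. No result of that paper is assumed. The argument for surfaces allows any topology of $M$. In the arXiv version of \cite{HS}, whose numbering is used here, Lemmas 3.5--3.7 assume dimension at least three and Proposition 2.4 covers simply connected surfaces.

\section{Results}

A spacetime is a connected time-oriented Lorentzian manifold $(M,g)$. Its causal and chronological relations are written $J^+_g,I^+_g\subset M\times M$. The space $\NN_g$ is the quotient of the bundle of future pointing null directions, two directions being identified if they are tangent to the same null geodesic. Its canonical smooth and contact structures descend from the bundle of null covectors and from the kernel of the canonical $1$-form of $T^*M$. For surfaces the contact structure is the zero distribution. All these objects are conformally invariant.

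\begin{definition}
A causal spacetime is called \emph{causally simple} if $J^+_g$ is a closed subset of $M\times M$.
\end{definition}

\begin{theorem}[Hedicke--Suhr {\cite[Theorem 2.5]{HS}}]\label{main}
Let $(M,g)$ be a causally simple spacetime of dimension $m\ge 2$ which embeds conformally into a globally hyperbolic spacetime $(N,h)$ of the same dimension. Then $\NN_g$ is Hausdorff, and it is a smooth contact manifold.
\end{theorem}

By conformal invariance one can assume from now on that $M\subset N$ is open, that $g=h|_M$ and that the time orientations agree.

According to \cite{BS} there is a splitting $N=\R\times\Sigma$ with $h=-\beta\,d\tau^2+k_\tau$, where $\beta>0$, the metrics $k_\tau$ on $\Sigma$ are Riemannian, and every level of $\tau$ is a Cauchy hypersurface. Each $\gamma\in\NN_h$ is parametrized on $\R$ by $\tau(\gamma(t))=t$. The space $\NN_h$ is a Hausdorff contact manifold of dimension $2m-3$, isomorphic to the cosphere bundle of $\Sigma$, see \cite{Low06}. The map $(\gamma,t)\mapsto[\dot\gamma(t)]$ is a diffeomorphism from $\NN_h\times\R$ onto the bundle of future pointing null directions of $N$.

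For $a<b$ define
$$P:=\{\gamma\in\NN_h\mid\gamma(a),\gamma(b)\in M\},\qquad K:=\{\gamma\in P\mid\gamma([a,b])\not\subset M\}.$$
Since $M$ is open, $P$ is open in $\NN_h$ and $K$ is closed in $P$.

\begin{prop}\label{open}
For all $a<b$ the set $K$ is open.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
The space $\NN_g$ is the quotient of the open set $\{(\gamma,t)\mid\gamma(t)\in M\}\subset\NN_h\times\R$, where $(\gamma,s)$ is identified with $(\gamma,t)$ if $\gamma$ stays in $M$ between $s$ and $t$. Let $\iota\colon\NN_g\to\NN_h$ be the continuous map $[\gamma,t]\mapsto\gamma$, and set
$$\phi_t\colon\{\gamma\in\NN_h\mid\gamma(t)\in M\}\to\NN_g,\qquad\gamma\mapsto[\gamma,t].$$
Staying in $M$ between $s$ and $t$ is an open condition on $(\gamma,s)$, so the continuous map $\phi_t$ is open. Further one has $\iota\circ\phi_t=\mathrm{id}$, and the images of the $\phi_t$ with $t$ rational cover $\NN_g$. Hence $\NN_g$ is second countable and $\iota$ is a local homeomorphism. The smooth and contact structures of $\NN_h$ pull back under $\iota$. They give the canonical structures of $\NN_g$, because the null covectors and the canonical $1$-form of $M$ are restrictions of those of $N$.

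Two points of $\NN_g$ with different images under $\iota$ have disjoint neighborhoods, since $\NN_h$ is Hausdorff. Two distinct points with the same image are of the form $\phi_a(\gamma)$ and $\phi_b(\gamma)$ with $a<b$ and $\gamma\in K$. The sets $\phi_a(K)$ and $\phi_b(K)$ are disjoint by the definition of $K$, and they are open by Proposition \ref{open}.
\end{proof}

\section{Proofs}

Write $\partial K\subset K$ for the boundary of $K$ in $P$. Proposition \ref{open} states that $\partial K$ is empty. Two elementary facts of causality theory are used, see \cite[Chapters 5, 10 and 14]{ONeill}.
\begin{itemize}
\item[(C1)] Distinct points $p,q$ with $(p,q)\in J^+_g\setminus I^+_g$ are joined by a null geodesic of $(M,g)$.
\item[(C2)] For $\gamma\in\NN_h$, $t\in\R$ and small $\epsilon>0$, the segment $\gamma|_{[t-\epsilon,t+\epsilon]}$ is the only causal curve in $N$ between its endpoints, up to parametrization. Indeed, strong causality confines all such curves to a convex neighborhood of $\gamma(t)$.
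\end{itemize}

\subsection{Proof of Proposition \ref{open} for $m\ge 3$}

The first lemma holds for every $m\ge 2$.

\begin{lemma}\label{isolated}
Let $\gamma\in\partial K$ and $T:=\{t\in[a,b]\mid\gamma(t)\notin M\}$. Then $(\gamma(s),\gamma(t))\in J^+_g$ for all $s<t$ in $[a,b]\setminus T$, and $T$ has no isolated point.
\end{lemma}

\begin{proof}
Choose $\gamma_n\in P\setminus K$ converging to $\gamma$. One has $(\gamma_n(s),\gamma_n(t))\in J^+_g$, and the first claim follows because $J^+_g$ is closed. Suppose that $t\in T\subset(a,b)$ is isolated. Then for small $\epsilon>0$ a causal curve in $M$ joins $\gamma(t-\epsilon)$ to $\gamma(t+\epsilon)$. By (C2) this curve passes through $\gamma(t)\notin M$, which is impossible.
\end{proof}

Chow's theorem \cite{Chow} is needed in the following form. \emph{Let $\xi$ be a distribution on a connected manifold. If the vector fields tangent to $\xi$ and their iterated brackets span every tangent space, then any two points are joined by a finite chain of integral curves of vector fields tangent to $\xi$.} This applies to a contact structure $\xi=\ker\alpha$ in dimension at least three, since $\alpha([X,Y])=-d\alpha(X,Y)$ for $X,Y$ tangent to $\xi$.

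\begin{lemma}[cf.\ Bony \cite{Bony}]\label{bony}
Let $(Q,\xi)$ be a contact manifold of dimension at least three, and let $A\subset Q$ be closed but not open. Then there are a point $z\in A$ and a smooth function $f$ near $z$ such that $f|_A$ has a local minimum at $z$ and $df_z$ does not vanish on $\xi_z$.
\end{lemma}

\begin{proof}
Some component of $Q$ meets both $A$ and its complement. By Chow's theorem there is a vector field $X$ tangent to $\xi$ with an integral curve that starts outside $A$ and reaches $A$. Choose flow box coordinates $(s,w)$ centered at the first point of this curve in $A$, so that $X$ is a positive multiple of $\partial_s$. After rescaling first $s$ and then $w$, the chart contains the cylinder $B:=\{|s|\le1,\ |w|\le1\}$ and the face $\{s=-1\}$ of $B$ is disjoint from $A$.

The function $f:=s+|w|^2$ is positive on the rest of $\partial B$, and it vanishes at the origin, which lies in $A$. Its minimum on the compact set $A\cap B$ is therefore attained at an interior point $z$ of $B$. There one has $df_z(X)>0$.
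\end{proof}

The \emph{sky} $S_x\subset\NN_h$ of a point $x\in N$ is the submanifold of all null geodesics through $x$. Let $\xi$ denote the contact structure of $\NN_h$. If two distinct points $x,y$ of a null geodesic $\gamma$ are not conjugate along $\gamma$, then
\begin{equation}\label{span}
\xi_\gamma=T_\gamma S_x\oplus T_\gamma S_y.
\end{equation}
This standard fact is recalled in Appendix \ref{app}.

\begin{proof}[Proof of Proposition \ref{open} for $m\ge3$]
Suppose that $K$ is not open. Since $\dim P=2m-3\ge3$, Lemma \ref{bony} yields $\gamma\in K$ and a function $f$ such that $f|_K$ has a local minimum at $\gamma$ and $df_\gamma|_{\xi_\gamma}\ne0$. As $df_\gamma\neq 0$, the point $\gamma$ is not interior to $K$, so $\gamma\in\partial K$.

By Lemma \ref{isolated} the non-empty set $T$ has no isolated point. Fix $t\in T$, and choose $t'\in T\setminus\{t\}$ so close to $t$ that $x:=\gamma(t)$ and $y:=\gamma(t')$ are not conjugate along $\gamma$. Every element of $S_x$ is at the point $x\notin M$ at time $t\in[a,b]$, so $S_x\cap P\subset K$. Hence $f|_{S_x}$ has a local minimum at $\gamma$, and $df_\gamma$ vanishes on $T_\gamma S_x$. For the same reason it vanishes on $T_\gamma S_y$. By \eqref{span} it vanishes on $\xi_\gamma$, a contradiction.
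\end{proof}

\begin{remark}
This argument uses causal simplicity only to exclude isolated points of $T$. For $m\ge3$ it is therefore enough that $N$ be covered by open sets $V$ for which the causal relation of $M\cap V$ is closed. For $m=2$ the absence of isolated points does not suffice, as the complement of $\{u\le0,\ 0\le v\le1\}$ in $(\R^2,-du\,dv)$ shows.
\end{remark}

\subsection{Proof of Proposition \ref{open} for $m=2$}

Equip $\R^2$ with the metric $-du\,dv$, time-oriented so that $u$ and $v$ are non-decreasing along future pointing causal curves. The null geodesics are the horizontal and the vertical lines. Let $\Z$ act by multiples of the translation $(u,v)\mapsto(u+1,v-1)$.

\begin{lemma}\label{cylinder}
Let $\Omega\subset\R^2$ be open and $\Z$-invariant, and assume that the causal relation $J^+$ of $\Omega/\Z$ is closed. Suppose that $\Omega$ contains the points $(0,0)$ and $(0,L)$, where $L>0$, and the segments $V_n:=\{u_n\}\times[0,L]$, where $u_n\to0$. Then $\Omega$ contains $V:=\{0\}\times[0,L]$.
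\end{lemma}

\begin{proof}
The assumptions on $\Omega$ are preserved by translations, by exchanging $u$ and $v$, and by the time reversal $(u,v)\mapsto(-u,-v)$. Since $\Omega$ is open, one can decrease $L$ slightly and assume $L\notin\Z$.

Let $p,q\in\Omega/\Z$ be the images of $(0,0)$ and $(0,L)$. As $J^+$ is closed, a causal curve in $\Omega/\Z$ runs from $p$ to $q$. The lift from $(0,0)$ of any such curve ends at a point $(k,L-k)$ with $k\in\Z$ and $0\le k<L$. If $k=0$, the lift is $V$ and the claim follows.

This settles the case $L<1$, and hence the case $L\le 1$ of the lemma. By symmetry one has:
\begin{itemize}
\item[$(*)$] A horizontal or vertical segment of length at most $1$ with endpoints in $\Omega$ lies in $\Omega$, provided it is a limit of sideways translates of itself which lie in $\Omega$.
\end{itemize}

Now let $L>1$. If $(p,q)\notin I^+$, then by (C1) the curve can be taken to be a null geodesic. Its lift is not horizontal because $L-k\ne0$, so $k=0$ and the claim follows again. Assume therefore that $(p,q)\in I^+$. One can also assume that no $u_n$ vanishes. After passing to a subsequence and applying $(u,v)\mapsto(-u,L-v)$ if necessary, one has $0<u_n<1$.

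Fix $n$ so large that $(u_n,0)$ projects into $I^-(q)$ and $[0,u_n]\times\{L\}\subset\Omega$. The other endpoint $(u_n,L)$ of $V_n$ does not project into $J^-(q)$, since $u+v$ is a time function on $\Omega/\Z$. The set $I^-(q)$ is open and $J^-(q)$ is closed, so the image of $V_n$ contains a point of $J^-(q)\setminus I^-(q)$. This point differs from $q$ because $u_n\notin\Z$, and by (C1) it is joined to $q$ by a null geodesic of $\Omega/\Z$. The lift of this geodesic ending at $(0,L)$ starts at a point with $u\in u_n+\Z$ and $u\le0$. It is therefore horizontal and contains $[u_n-1,0]\times\{L\}$. Setting
$$H_v:=[u_n-1,u_n]\times\{v\},$$
one obtains $H_L\subset\Omega$.

For every $v\in[1,L]$ both endpoints of $H_v$ lie in $\Omega$, since they are equivalent to the points $(u_n,v-1)$ and $(u_n,v)$ of $V_n$. The set $\{v\in[1,L]\mid H_v\subset\Omega\}$ is open in $[1,L]$, closed by $(*)$, and contains $L$. It is thus all of $[1,L]$, which gives $\{0\}\times[1,L]\subset\Omega$. Finally $\{0\}\times[0,1]\subset\Omega$ by $(*)$.
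\end{proof}

\begin{proof}[Proof of Proposition \ref{open} for $m=2$]
Here $\Sigma=\R$ or $\Sigma=\R/\Z$. The universal cover $\widetilde N=\R\times\R$, with coordinates $(\tau,x)$, carries the usual null coordinates, defined as follows. Through each point pass one null geodesic on which $x$ decreases and one on which $x$ increases. Let $u$ and $-v$ be their respective $x$-coordinates at $\tau=0$. The functions $u$ and $v$ are submersions, constant along the two null foliations and increasing along $\partial_\tau$. Two geodesics of different families meet at most once. Hence $(u,v)$ is an open conformal embedding of $\widetilde N$ into $(\R^2,-du\,dv)$ which preserves the time orientation.

Suppose that $\gamma\in\partial K$. If $\Sigma=\R$, then $N=\widetilde N$, and $\gamma|_{[a,b]}$ is the only causal curve between its endpoints. Lemma \ref{isolated} gives $\gamma([a,b])\subset M$, contradicting $\gamma\in K$.

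If $\Sigma=\R/\Z$, the deck group acts by $(u,v)\mapsto(u+1,v-1)$. Thus $M$ is conformal to $\Omega/\Z$, where $\Omega$ is its preimage in $\widetilde N\subset\R^2$. After a translation and possibly an exchange of $u$ and $v$, the segment $\gamma|_{[a,b]}$ lifts to $\{0\}\times[0,L]$. Geodesics in $P\setminus K$ converging to $\gamma$ give vertical segments in $\Omega$ converging to this lift. As $\Omega$ contains neighborhoods of $(0,0)$ and $(0,L)$, these segments can be taken of the form $\{u_n\}\times[0,L]$. Lemma \ref{cylinder} gives $\gamma([a,b])\subset M$, which is again a contradiction.
\end{proof}

\appendix
\section{Tangent spaces of skies}\label{app}

The following description is standard, see \cite{Low06,BIL}. Let $m\ge3$ and give $\gamma\in\NN_h$ an affine parameter $s$. Then $T_\gamma\NN_h$ is the space of Jacobi fields $J$ along $\gamma$ with $h(J,\dot\gamma)$ constant, modulo the fields $(c+c's)\dot\gamma$. The contact hyperplane $\xi_\gamma$ is given by $h(J,\dot\gamma)=0$ and has dimension $2m-4$.

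The sky of $x=\gamma(s_0)$ is an embedded sphere of dimension $m-2$. Its tangent vectors at $\gamma$ are represented by Jacobi fields with $J(s_0)=0$, so $T_\gamma S_x\subset\xi_\gamma$.

Let $y=\gamma(s_1)\neq x$ be not conjugate to $x$. A vector in $T_\gamma S_x\cap T_\gamma S_y$ is represented by a field $J$ with $J(s_0)=0$ and $J(s_1)\in\R\dot\gamma(s_1)$. After subtracting a multiple of $(s-s_0)\dot\gamma$, the field vanishes at both $s_0$ and $s_1$, hence identically. The intersection is therefore zero, and \eqref{span} follows by counting dimensions.

\end{document}
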